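# Field-induced sheet conductivity of organic crystals: an exact four-terminal method for electrodes of any size and shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single equation is derived that gives the sheet conductivity of a uniform, simply connected accumulation layer from six resistances measured at four edge electrodes. It is exact for ideal electrodes of any size and shape, contains no geometrical parameter, and has exactly one positive solution. Van der Pauw's equation is its leading part. In the presence of arbitrary interface resistance, holes and inhomogeneity, the solution never exceeds the largest local sheet conductivity, and it is the best such bound that the data allow. For a uniform layer with smooth electrodes meeting the edge at right angles, a small uniform interface resistance causes an error of only third order.

---

The mobility of gate-induced charge in a molecular crystal is both a figure of merit for organic transistors and a test of theories of intermolecular transport. For either purpose it has to be separated from the influence of the electrodes. Takeya *et al.* [1] placed pentacene crystals on prefabricated substrates and removed the voltage drops at source and drain by a four-terminal measurement. They obtained the sheet conductivity $\sigma_\Box$ from the length-to-width ratio of the channel. They then subtracted about 6%, calibrated with a guarding circuit, for the current passing through the voltage pads. Such shunting was later shown to be capable of causing significant overestimates of the mobility [2].

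Van der Pauw's equation [3],

$$e^{-\pi\sigma_{\rm vdP}R_A}+e^{-\pi\sigma_{\rm vdP}R_B}=1,\tag{1}$$

removes the need to know the geometry. It has been applied to gated organic films [4] and extended to the full conductivity tensor [5], but it holds exactly only for point contacts. For extended contacts, exact relations are known when the device has fourfold or double mirror symmetry [6,7]. The work closest to ours is that of Cornils, Rottmann and Paul [8], who found that six resistances suffice without symmetry, by solving numerically for the sheet resistance together with the conformal parameters of the device. We are not aware of an equation for $\sigma_\Box$ alone in that case, of a proof of uniqueness, or of an error bound for imperfect devices. This report supplies all three. It concerns the method of measurement and contains no new experimental data.

The channel is modeled as a simply connected, piecewise smooth Lipschitz domain $\Omega$. The electrodes touch its boundary along four disjoint closed arcs $C_1,\dots,C_4$ of positive length, numbered cyclically. This describes a crystal lying on four leads that enter from its edge, since the metal screens the gate. We assume linear response and zero magnetic field. The conductivity tensor $\hat\sigma(x)$ is symmetric, bounded and nonnegative, and $\sigma_\Box(x)=\sqrt{\det\hat\sigma(x)}$. A hole is a region with $\hat\sigma=0$. At electrode voltages $V=(V_1,\dots,V_4)$ the dissipated power is

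$$E(V)=\inf_u\Big[\int_\Omega\nabla u\cdot\hat\sigma\nabla u\,dA+\sum_k\int_{C_k}\kappa\,(u-V_k)^2dt\Big]=\sum_{k<l}g_{kl}(V_k-V_l)^2 .\tag{2}$$

Here $u$ runs over Lipschitz functions, $t$ is arc length, and $\kappa(t)\ge0$ is a bounded interface conductance per unit length. For an *ideal contact* the interface term is replaced by the condition $u=V_k$ on $C_k$. An *ideal sheet* has four ideal contacts and a constant, positive definite $\hat\sigma$. We write $E(V)=V\cdot GV$, so that the entering currents are $I=GV$.

In the measurement, a unit current is sent from contact $k$ to contact $k+1$ (indices modulo 4) while the other two float. This gives the three-terminal resistance $R_k=V_k-V_{k-1}$. The usual four-terminal resistances are $R_A=V_4-V_3$, read for $k=1$, and $R_B=V_1-V_4$, read for $k=2$. In terms of the currents, the power is

$$P(I)=R_A(I_1+I_4)^2+R_B(I_1+I_2)^2+\sum_kR_kI_k^2 ,\tag{3}$$

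because each of the six readings, applied to the associated bilinear form, picks out one coefficient. We call the data *admissible* if $R_A$, $R_B$ and all six $g_{kl}$ are positive. This is the positivity condition familiar from planar resistor networks [9], and it can be checked from the readings. It implies $R_k>0$, since the source then has strictly the highest potential.

Our replacement for Eq. (1) is

$$\boxed{\;\Theta(s)\equiv\sum_m(-1)^{m_1+m_3}\,e^{-\pi sP(m)}=0\;}\tag{4}$$

where $m_1,\dots,m_4$ run over $\pm\frac12,\pm\frac32,\dots$ subject to $\sum_k m_k=0$. Put $X=e^{-\pi sR_A}$, $Y=e^{-\pi sR_B}$ and $q_k=e^{-2\pi sR_k}$. After division by $2\exp(-\pi s\sum_k R_k/4)$, Eq. (4) reads

$$\begin{aligned}0={}&X+Y-1-XY(q_1+q_2+q_3+q_4)\\&+(q_1q_2+q_3q_4)(X-X^4)+(q_2q_3+q_4q_1)(Y-Y^4)\\&+(q_1q_3+q_2q_4)XY(X^3+Y^3)+\cdots ,\end{aligned}\tag{5}$$

where the omitted terms have degree four or more in the $q_k$. We prove three statements.

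**(I)** For admissible data, $\Theta$ has exactly one positive zero $\sigma_*$, and this zero is simple. Every ideal sheet gives admissible data and has $\sigma_\Box=\sigma_*$. Conversely, all admissible data are those of some ideal sheet. One always has $\sigma_*<\sigma_{\rm vdP}$.

**(II)** Any device of the form (2) with admissible data satisfies

$$\sigma_*\le\sup_x\sigma_\Box(x),\tag{6}$$

and no larger lower bound can be inferred from the data. If the contacts are ideal and $\hat\sigma$ is uniformly positive, the data are automatically admissible, and also $\inf_x\sigma_\Box(x)\le\sigma_*$.

**(III)** Let the sheet be uniform and isotropic, with diameter $D$. Let each contact be a smooth arc that, near its ends, is straight and perpendicular to a straight piece of insulating edge. Let $\kappa=\sigma_\Box/\lambda_k$ be constant on $C_k$, and put $\lambda=\max_k\lambda_k$. Then, for small $\lambda/D$,

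$$0\le1-\sigma_*/\sigma_\Box\le c\,(\lambda/D)^3 ,\tag{7}$$

where $c$ depends only on the shape.

We begin with the ideal sheet. A linear map followed by a conformal map turns it into the upper half-plane, with isotropic conductivity $\sigma=\sigma_\Box$ and contacts $C_k=[x_{2k-1},x_{2k}]$, where $x_1<\dots<x_8$. Let $\Gamma_k$ be the gap following $C_k$; the gap $\Gamma_4$ passes through infinity. Define $y^2=\prod_j(z-x_j)$, with $y>0$ for real $z>x_8$. Then $y$ is imaginary on the contacts and real on the gaps. For a real polynomial $p=p_0+p_1z+p_2z^2$, the harmonic function $u=\mathrm{Re}\int p\,dz/y$ is therefore constant on each contact and sends no current through the gaps. It gives

$$I_k=(-1)^{k+1}\sigma\int_{C_k}\frac{p\,dx}{|y|},\qquad V_k-V_{k+1}=(-1)^{k+1}\int_{\Gamma_k}\frac{p\,dx}{|y|},\qquad E=\sigma\int\frac{|p|^2}{|y|^2}\,dA .\tag{8}$$

Since $E>0$ for $p\ne0$, the polynomials correspond one-to-one to voltage patterns modulo constants.

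Admissibility follows from the fact that $p$ has at most two zeros. For $V=(1,0,0,0)$, Eq. (8) puts one zero in $\Gamma_2$ and one in $\Gamma_3$, and makes $p>0$ on $\Gamma_1$. Hence $I_2,I_3,I_4<0$, that is, $g_{1l}>0$. For $I=(1,-1,0,0)$ the zeros lie in $C_3$ and $C_4$. Then $p<0$ on $\Gamma_3$, so $R_A>0$. Cyclic relabeling gives the other inequalities.

The equation for $y$ defines a hyperelliptic Riemann surface of genus three. Let $\alpha_k$ and $\gamma_k$ be its closed curves above $C_k$ and $\Gamma_k$, oriented along the boundary of our half-plane. Consecutive curves cross once, always with the same sign. Thus $\alpha_k$ and $\beta_k=\gamma_k+\dots+\gamma_3$, for $k=1,2,3$, form a canonical homology basis. By Eq. (8), the corresponding periods of $p\,dz/y$ are $2iI_k/\sigma$ and $-2(V_k-V_4)$. The period matrix is therefore

$$\tau=i\sigma\mathsf R,\tag{9}$$

where $\mathsf R$ is the $3\times3$ resistance matrix with contact 4 grounded.

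The connection between electrostatics and period matrices is classical, and hyperelliptic theta functions have been used to compute capacities and conformal maps of given domains [10]. Here the domain is unknown, and so is the scale factor in Eq. (9). We use the following standard results.

(a) A curve of genus three is hyperelliptic if and only if one of its 36 even theta constants vanishes. In that case exactly one vanishes. The Hessian $H_{kl}$ of the corresponding theta function at the origin is nonzero, and $\sum H_{kl}\omega_k\omega_l=0$ for the normalized holomorphic differentials $\omega_k$ [11].

(b) A principally polarized abelian variety of dimension three is either the Jacobian of a smooth curve or a product of such varieties of lower dimension. The indecomposable factors are uniquely determined subvarieties [12].

(c) Every isomorphism between the polarized Jacobians of hyperelliptic curves is induced by an isomorphism of the curves [13]. In genus three, the differences of two branch points are points of order two on the Jacobian, and different pairs give different points [11].

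Let $L$ be the lattice of integer current patterns with zero sum. Its dual $\Lambda$ consists of the integer voltage patterns modulo constants. Up to phases, the theta constants of $is\mathsf R$ are

$$\sum_{m\in a+L}e^{-\pi sP(m)+2\pi i\,m\cdot b}=\frac1{\sqrt{s^3\det\mathsf R}}\sum_{V\in\Lambda}e^{2\pi i\,V\cdot a-\pi E(V-b)/s},\tag{10}$$

with $2a\in L$ and $2b\in\Lambda$; the equality is Poisson summation. The class of $a$ is specified by the set of contacts at which $2a$ is odd. The class of $b$ is specified in the same way, up to complement.

By (a), exactly one even class $(a,b)$ gives zero for an ideal sheet at $s=\sigma$. It is the same class for all sheets, because the configurations $x_1<\dots<x_8$ form a connected set. A fourfold symmetric disk shows that the class is invariant under cyclic relabeling. This leaves $a=0$ or $\frac12(1,-1,1,-1)$, and $b=0$ or $\frac12(1,0,1,0)$. If $b=0$, all terms on the left of Eq. (10) are positive. If $a=0$, all terms on the right are positive. Hence both are nonzero, and **every ideal sheet satisfies $\Theta(\sigma_\Box)=0$**.

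We next differentiate $\Theta$ at such a zero. Adding a small quadratic form $B$ to $sP$ changes $\Theta$, to first order, by $(4\pi)^{-1}\sum H_{kl}B_{kl}$. Use Eq. (8) to rewrite $B$ as $\sum_{i,j=0}^2\tilde B_{ij}p_ip_j$ with $\tilde B$ symmetric. By (a), the change is a nonzero linear function of $B$ that vanishes whenever $\tilde B_{ij}=z^{i+j}$. It is therefore a nonzero multiple of

$$Q(B)=\tilde B_{11}-\tilde B_{02}.$$

Since $Q(|p(z)|^2)=2(\mathrm{Im}\,z)^2$, we have

$$Q(P)=Q(E)=2\sigma\int\frac{(\mathrm{Im}\,z)^2}{|y|^2}\,dA>0 .\tag{11}$$

Thus $\Theta'(\sigma)\neq0$. By connectedness, **$\Theta'(\sigma_\Box)$ has the same sign for all ideal sheets**.

To obtain uniqueness, we show that every zero of $\Theta$ belongs to an ideal sheet. This requires a piece of Selling's reduction theory [14], which we include for completeness. Suppose all $g_{kl}>0$, and let $\mathbf 1_S$ be the indicator of a nonempty proper subset $S$ of the contacts. In the class of $\mathbf 1_S$ modulo $2\Lambda$, all voltage differences between $S$ and its complement are odd. By Eq. (2), $E$ is minimal in this class exactly at $\pm\mathbf 1_S$. There are two consequences.

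First, $(\Lambda,E)$ is not an orthogonal direct sum. Otherwise a class with nonzero components in both summands would have at least four minimal vectors.

Second, the metric determines the $g_{kl}$ up to a permutation of the contacts. Indeed, it determines the fourteen vectors $\pm\mathbf 1_S$. Among these, each unit pattern $\pm e_k$ is a sum of two others in three ways, whereas each $e_k+e_l$ is such a sum in only two ways. The relation $\sum_k e_k=0$ then fixes the $e_k$ up to order and a common sign.

Now take admissible data with $\Theta(s)=0$. Put $\tau=is\mathsf R$ and $J=\mathbb C^3/(\mathbb Z^3+\tau\mathbb Z^3)$, with the polarization metric $(\mathrm{Im}\,\tau)^{-1}$. Complex conjugation acts isometrically on $J$. The periods that it fixes form the lattice $\mathbb Z^3$, which is isometric to $(\Lambda,E/s)$. If $J$ were a product, it would have one or three elliptic factors. Conjugation would preserve one of them and its complement, and so would split $(\Lambda,E)$ orthogonally, which is impossible. By (b) and (a), $J$ is the Jacobian of a hyperelliptic curve.

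By (c), applied to this curve and its complex conjugate, conjugation comes from an antiholomorphic map $\iota$ of the curve to itself. As $\tau$ is imaginary, conjugation fixes every point of order two of $J$. Hence $\iota$ preserves each pair of branch points, and so fixes each branch point. The induced anticonformal map of the sphere fixes eight points, so it is the reflection in a circle through them. We take that circle as the real axis; then $\iota(z,y)=(\bar z,\pm\bar y)$. This map fixes the closed curves above four alternate intervals and reverses those above the other four.

Use the former intervals as the contacts of an ideal sheet of conductivity $s$, with power $E'$. The homology classes fixed by $\iota$ are generated by the $\alpha_k$, and by Eq. (9) their metric is $E'/s$. Thus $(\Lambda,E')$ and $(\Lambda,E)$ are isometric, and $E'=E$ after relabeling. Only one even theta constant of the sheet vanishes, and its sign factor involves a pair of opposite contacts. So the labels 1 and 3 are opposite, and the numbering is cyclic. We conclude that **every positive zero $s$ of $\Theta$ is the conductivity of an ideal sheet with the given data**.

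It follows that all positive zeros of $\Theta$ have nonzero slopes of the same sign, so there is at most one. For $s\to\infty$ the right side of Eq. (5) tends to $-1$. For $s\to0$ the right side of Eq. (10) is dominated by the minimal vectors $2(V-b)=\pm(1,0,1,0)$. Both have phase $+1$, so $\Theta>0$. Hence there is exactly one zero $\sigma_*$. It depends smoothly on the data. Since $\delta P(I)=-\delta E(V)$, its variation is

$$\frac{\delta\sigma_*}{\sigma_*}=\frac{Q(\delta E)}{Q(E)}=-\frac{Q(\delta P)}{Q(P)},\tag{12}$$

where $Q$ refers to an ideal sheet with the same data.

For the last assertion of (I), add a resistor $r$ to each lead. Then $R_k\to R_k+r$, while $R_A$ and $R_B$ are unchanged. The data stay admissible, because $G$ becomes $[1-(1+rG)^{-1}]/r$ and $(1+rG)^{-1}$ has positive entries. By Eq. (8) and the Cauchy–Schwarz inequality,

$$Q(I_k^2)=\sigma_*^2\Big[\Big(\int_{C_k}\frac{x\,dx}{|y|}\Big)^2-\int_{C_k}\frac{dx}{|y|}\int_{C_k}\frac{x^2dx}{|y|}\Big]<0 .$$

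Hence $\sigma_*$ increases strictly with $r$. As $r\to\infty$ the right side of Eq. (5) tends to $X+Y-1$ for each $s$, so $\sigma_*\to\sigma_{\rm vdP}$. This completes the proof of (I).

We turn to imperfect devices. Rayleigh's monotonicity law does not give (II), because $Q$ is indefinite: we have just seen that added resistance can raise $\sigma_*$. We therefore raise the conductivity only across the field lines of a chosen voltage pattern. This is related to the Bers–Nirenberg representation of a potential by a quasiconformal map [15].

Assume first that the contacts are ideal and $\hat\sigma\ge\sigma_0>0$, and put $\bar\sigma=\sup\sigma_\Box$. Let $u$ be the potential for a pattern $V$. Let $n(x)$ be a measurable unit vector perpendicular to $\nabla u$. For a bounded function $f(x)\ge1$, set

$$\hat\sigma'=\hat\sigma+(f-1)\,\frac{nn^{T}}{n\cdot\hat\sigma^{-1}n}.\tag{13}$$

The eigenvalues of $\hat\sigma^{-1/2}\hat\sigma'\hat\sigma^{-1/2}$ are $1$ and $f$. Moreover $\hat\sigma'\nabla u=\hat\sigma\nabla u$, so $u$ remains the solution for the pattern $V$. Consequently

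$$\det\hat\sigma'=f\det\hat\sigma,\qquad G\le G'\le(\sup f)\,G,\qquad G'V=GV.\tag{14}$$

Let $\mathcal C$ be the class of tensor fields on $\Omega$ that are at least $\sigma_0$ and have determinant at most $\bar\sigma^2$. Consider a member whose determinant equals $\bar\sigma^2$ everywhere. By the measurable Riemann mapping theorem [15], a $K$-quasiconformal map with $K=\bar\sigma/\sigma_0$ transforms it into an ideal disk of conductivity $\bar\sigma$. Such a member has $\sigma_*=\bar\sigma$. The $K$-quasiconformal self-maps of the disk that fix its center, and their inverses, are uniformly Hölder continuous (Mori's theorem [15]). The eight contact ends therefore stay uniformly apart. For these members, $g_{kl}$, $R_A$ and $R_B$ lie between two positive constants.

Each of these numbers is read from a single pair $(V,GV)$. For any member of $\mathcal C$, Eq. (13) with $f=\bar\sigma^2/\det\hat\sigma$ gives a member of determinant $\bar\sigma^2$ with the same pair. The same constants thus apply throughout $\mathcal C$. All matrices $G$ arising from $\mathcal C$ lie in a compact set $\mathcal K$ of admissible data.

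Call a nonconstant pattern $V$ *good* at $G$ if the derivative of $\sigma_*$ in the direction $\delta E=\ell^2$ is positive for every nonzero linear form $\ell$ in the voltage differences with $\ell(V)=0$. A good pattern always exists: take the one belonging to $p=1+z^2$ in an ideal sheet with matrix $G$. If $\ell=\sum_i\ell_ip_i$ vanishes on this pattern, then $\ell_2=-\ell_0$, and

$$Q(\ell^2)=\ell_1^2-\ell_0\ell_2=\ell_1^2+\ell_0^2>0,$$

as Eq. (12) requires. For fixed $V$, being good is an open condition on $G$. By compactness there is a $\delta>0$ such that every ball of radius $\delta$ centered in $\mathcal K$ consists of admissible data with a common good pattern.

Fix $f=(\bar\sigma^2/\det\hat\sigma)^{1/N}$, using the original tensor. Choose $N$ so large that $(\sup f-1)\max_{\mathcal K}\|G\|<\delta$. Apply Eq. (13) $N$ times, each time with a pattern $V$ that is good on the ball around the current $G$. All the tensors remain in $\mathcal C$. By Eq. (14), each increment of $E$ has norm less than $\delta$ and is a sum of squares $\ell^2$ with $\ell(V)=0$. So $\sigma_*$ does not decrease along the segment from $G$ to $G'$. After $N$ steps the determinant is $\bar\sigma^2$ and $\sigma_*=\bar\sigma$. This proves Eq. (6) in the present case.

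The bound by $\inf\sigma_\Box$ follows in the same way with $0<f\le1$. One takes for $\mathcal C$ the tensors with a fixed upper bound and determinant at least $(\inf\sigma_\Box)^2$, and the increments change sign.

Interface resistance and holes are included by a limit. To each resistive contact attach a strip with coordinates $(t,\xi)\in C_k\times[0,1]$. It is glued to the sheet at $\xi=1$, has an ideal contact at $\xi=0$, and has power density $\kappa(t)(\partial_\xi U)^2$. The minimum over the strip is attained at

$$U=V_k+\xi\,[u(t)-V_k]\tag{15}$$

and reproduces the interface term of Eq. (2). The enlarged device is still simply connected, and the tensor in the strips has determinant zero. In two dimensions this determinant is unchanged by a change of coordinates, so the way the strips are laid out is immaterial.

Add $\varepsilon$ times the unit tensor everywhere. The result just proved applies to this device. As $\varepsilon\downarrow0$, the supremum of its local conductivity tends to $\bar\sigma$. Its power decreases to $E(V)$, since the infima over $\varepsilon$ and over potentials commute. Continuity of $\sigma_*$ at admissible data now gives Eq. (6). By (I), the same data are produced by an ideal sheet of conductivity $\sigma_*$, so the bound cannot be improved. This proves (II).

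For (III), give the strips the power density $\kappa(\partial_\xi U)^2+\sigma_\Box\lambda_k(\partial_tU)^2$. The determinant is then $\sigma_\Box^2$ everywhere, so this device, with power $E'$, has $\sigma_*=\sigma_\Box$ exactly. Use Eq. (15) as a trial function, with $u$ the true potential of the resistive device. The boundary condition $u-V_k=-\lambda_k\partial_\nu u$, where $\nu$ is the outward normal, yields

$$0\le E'(V)-E(V)\le\frac{\sigma_\Box}{3}\sum_k\lambda_k^3\int_{C_k}(\partial_t\partial_\nu u)^2\,dt .\tag{16}$$

The integrals are bounded independently of the $\lambda_k$, by the usual tangential regularity argument. Reflect $u$ evenly across the insulating edge at each contact end, so that the ends become interior points of a smooth contact. Use arc length and normal distance as coordinates. The norm $\|\nabla u\|_{L^2}$ is bounded by its value for ideal contacts. For $j=1$ and then $j=2$, differentiate the equation $j$ times in $t$ and test it with $\chi^2\partial_t^ju$, where $\chi$ is a smooth cutoff. The only term containing $\lambda_k$ is $\lambda_k^{-1}\int\chi^2(\partial_t^ju)^2dt\ge0$, which may be dropped. Thus $\nabla\partial_t^ju$ is uniformly bounded in $L^2$ near the contact. Laplace's equation bounds the remaining derivatives up to third order, and the trace theorem bounds the integrals in Eq. (16).

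Hence $G'-G=O(\lambda^3)$. Let $P_0$ and $j_0$ be the power and the bounded injected current density for ideal contacts. Thomson's principle gives $P_0\le P\le P_0+\sum_k\int_{C_k}j_0^2\,dt/\kappa$. So $G$ and $G'$ both tend to the admissible matrix of the ideal sheet, near which $\sigma_*$ is smooth. Together with Eq. (6) and scaling, this proves (III).

Equation (4) can be checked against three known results. First, take a disk of diameter $D$ with four equally spaced contacts, one of small length $d$ and the others pointlike. A flat contact acts as a half-disk of radius $d/4$, which gives $q_1\simeq d^2/4D^2$. Equation (5) then gives $\sigma_{\rm vdP}/\sigma_\Box-1\simeq d^2/(16D^2\ln2)$, which is van der Pauw's own correction [3].

Second, if the four $R_k$ are equal, the sum separates in the variables $m_1+m_2$, $m_1+m_3$ and $m_1+m_4$. Equation (4) becomes

$$h(R_1)=h(R_1+R_A)\,h(R_1+R_B),$$

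where $h(R)$ is the ratio $\vartheta_4/\vartheta_3$ of Jacobi theta constants at nome $e^{-\pi sR}$. For $R_A=R_B$, Landen's transformation turns this into Ausserlechner's modular relation, Eq. (51) of the second paper in Ref. [7].

Third, for a disk whose contacts and gaps all subtend $45^\circ$, the known conductance matrix [7] gives $\sigma_\Box R_k=1/2$ and $\sigma_\Box R_A=\sigma_\Box R_B=(\sqrt2-1)/2$. At $s=\sigma_\Box$, the terms of degree zero, one and two in Eq. (5) are $0.04342$, $-0.04705$ and $0.00363$. They cancel to the digits shown, whereas Eq. (1) overestimates $\sigma_\Box$ by 6.5%. If the gaps are made to shrink, $R_A\to0$ and the error of Eq. (1) grows without limit, while Eq. (4) remains exact.

In a transistor, $\sigma_*$ is evaluated at each gate voltage $V_G$ and temperature. For an ideal sheet with gate capacitance $c_{\rm ox}$ per area, $|d\sigma_*/dV_G|/c_{\rm ox}$ is the field-effect mobility, obtained without a guarding circuit or any measured channel dimension. For an anisotropic crystal it refers to the geometric mean of the principal conductivities. For a uniform channel with arbitrary interface resistance, Eq. (6) shows that $\sigma_*$ divided by the induced charge density never overestimates the average mobility of that charge. The inequality does not extend to the slope with respect to $V_G$.

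The assumptions of Eq. (2) matter in practice. Each electrode must be an equipotential, as a resistive electrode can cause large errors of its own [16]. Lead resistance must be excluded by sensing the voltage at the pad, since it moves $\sigma_*$ toward $\sigma_{\rm vdP}$. A region doped above the conductivity of the channel counts toward the supremum in Eq. (6). Staggered contacts, under which the accumulation layer continues, are not covered.

In summary, six resistances determine the conductivity of an ideal sheet with four arbitrary edge electrodes, as the unique root of Eq. (4). The shunting by the electrodes is thereby removed to all orders. For imperfect devices the same root is the optimal lower bound on the largest local conductivity, and under the conditions of (III) interface resistance affects it only at third order. The method requires no control over the outline of the sample, which suits fragile crystals that have to be used as grown.

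---

[1] J. Takeya, C. Goldmann, S. Haas, K. P. Pernstich, B. Ketterer, and B. Batlogg, J. Appl. Phys. **94**, 5800 (2003); cond-mat/0306206.

[2] H. H. Choi *et al.*, Adv. Funct. Mater. **28**, 1707105 (2018).

[3] L. J. van der Pauw, Philips Res. Rep. **13**, 1 (1958); Philips Tech. Rev. **20**, 220 (1958).

[4] C. Rolin, E. Kang, J.-H. Lee, G. Borghs, P. Heremans, and J. Genoe, Nat. Commun. **8**, 14975 (2017).

[5] J. Gelfond and O. Vafek, arXiv:2608.06643 (2026).

[6] M. Cornils, M. Doelle, and O. Paul, IEEE Trans. Electron Devices **54**, 2756 (2007).

[7] U. Ausserlechner, Solid-State Electron. **133**, 53 (2017); arXiv:2306.14450 (2023).

[8] M. Cornils, A. Rottmann, and O. Paul, IEEE Trans. Electron Devices **57**, 2087 (2010).

[9] E. B. Curtis, D. Ingerman, and J. A. Morrow, Linear Algebra Appl. **283**, 115 (1998).

[10] A. B. Bogatyrev and O. A. Grigoriev, arXiv:1512.07154 (2015); O. A. Grigor'ev, Comput. Math. Math. Phys. **53**, 1447 (2013).

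[11] D. Mumford, *Tata Lectures on Theta II* (Birkhäuser, 1984), Chap. IIIa; E. Arbarello, M. Cornalba, P. A. Griffiths, and J. Harris, *Geometry of Algebraic Curves I* (Springer, 1985), Chap. VI.

[12] F. Oort and K. Ueno, J. Fac. Sci. Univ. Tokyo IA **20**, 377 (1973); C. H. Clemens and P. A. Griffiths, Ann. Math. **95**, 281 (1972), Sec. 3.

[13] J. S. Milne, "Jacobian varieties," in *Arithmetic Geometry*, edited by G. Cornell and J. H. Silverman (Springer, 1986), Theorem 12.1.

[14] J. H. Conway and N. J. A. Sloane, Proc. R. Soc. Lond. A **436**, 55 (1992).

[15] L. V. Ahlfors, *Lectures on Quasiconformal Mappings*, 2nd ed. (AMS, 2006); K. Astala, T. Iwaniec, and G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane* (Princeton, 2009).

[16] Y. Gao, H.-I. Un, Y. Huang, H. Sirringhaus, and I. E. Jacobs, arXiv:2602.02418 (2026).
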